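\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ho}{H^1_0(\Omega)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}

\title[Convergence of the modified mountain pass algorithm]{Convergence of the modified mountain pass algorithm for sign-changing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the superlinear and subcritical Dirichlet problem
\begin{align*}
	-\Delta u=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{align*}
in a smooth bounded domain $\Omega\subseteq\R^N$, $N\geq2$. The modified mountain pass algorithm, proposed by Neuberger in 1997, computes sign-changing solutions by taking a gradient step and then rescaling the positive and the negative part separately. Its convergence has been an open problem. We prove that, for every starting point of class $H^{4/3}$ and with suitable Armijo line searches, the iterates are relatively compact in $\Ho$ and all their limit points are sign-changing solutions. The whole sequence converges if one limit point is isolated or if the energy is analytic. The exponent $4/3$ is optimal: for every subcritical power and every domain there is a noncritical starting point, of class $H^r$ for all $r<4/3$, from which no step of any length decreases the energy. The convergence proof rests on a monotonicity property of the two rescaling factors and on the Bourdaud-Meyer truncation theorem.
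\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\geq 2$, be a bounded domain with smooth boundary. This paper concerns the approximation of sign-changing solutions of
\begin{equation}\label{problem}
	\begin{aligned}
		-\Delta u&=f(x,u)\quad&&\text{in }\Omega,\\
		u&=0&&\text{on }\partial\Omega,
	\end{aligned}
\end{equation}
where $f$ is modelled on $|u|^{p-2}u$ with a subcritical exponent $p>2$. We equip $\Ho$ with the inner product $(u,v)=\int_\Omega\nabla u\cdot\nabla v\dx$ and its norm $\|\cdot\|$. The energy of \eqref{problem} and its gradient are
\begin{align*}
	J(u)=\frac12\|u\|^2-\int_\Omega F(x,u)\dx,\qquad G(u)=u-T(u),
\end{align*}
where $F(x,t)=\int_0^tf(x,y)\,\mathrm{d}y$ and $T(u)=(-\Delta)^{-1}f(\cdot,u)$. Put $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$. Every sign-changing solution lies in the nodal Nehari set
\begin{align*}
	\M=\left\{u\in\Ho\colon u^\pm\neq0,\ (G(u),u^+)=(G(u),u^-)=0\right\},
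\end{align*}
and Castro-Cossio-Neuberger \cite{CCN} obtained such a solution by minimizing $J$ on $\M$.

There is a natural projection onto $\M$. For $z\neq0$ let $\tau(z)>0$ be the unique maximum point of $t\mapsto J(tz)$ on $(0,\infty)$. If $v$ changes sign, we set
\begin{align*}
	P(v)=\tau(v^+)v^++\tau(v^-)v^-\in\M,\qquad
	\Phi(v)=J(P(v))=\max_{\alpha,\beta\geq0}J(\alpha v^++\beta v^-),
\end{align*}
and otherwise we set $\Phi(v)=+\infty$. The \emph{modified mountain pass algorithm} of Neuberger \cite{Neuberger}, see also Costa-Ding-Neuberger \cite{CDN}, is the iteration
\begin{align}\label{algorithm}
	u_0\in\M,\qquad u_{n+1}=P\big(u_n-s_nG(u_n)\big)
\end{align}
with step sizes $s_n>0$. It has been used, for instance, by Bonheure-Bouchez-Grumiau-Van Schaftingen \cite{BBGV} in their study of the symmetries of least energy nodal solutions. A related scheme for radial excited states was tested by Besse-Duboscq-Le Coz \cite{BDL}.

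Methods of this type go back to Choi-McKenna \cite{CM}. When the energy is maximized over a ray, or over a ray plus a fixed subspace, convergence was proved by Li-Zhou \cite{LZ1,LZ2}, see also Tacheny-Troestler \cite{TT}. Grumiau-Troestler \cite{GT} extended the theory to cones generated by $C^1$ vector fields, and Chen-Liu-Xie-Yi \cite{CLXY1,CLXY2} recently proved convergence of descent methods on Nehari manifolds and generalized Nehari manifolds of class $C^1$. None of these results applies to \eqref{algorithm}, because $u\mapsto u^\pm$ is not differentiable in $\Ho$. Grumiau-Troestler \cite[Section 1]{GT} point out that the convergence of \eqref{algorithm} is observed in practice but unproved, and we know of no later proof. We settle this question for a class of Armijo line searches, and we determine how much Sobolev regularity the starting point must have.

We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$, $2^*=\frac{2N}{N-2}$ if $N\geq3$, $2^*=\infty$ if $N=2$, and
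\begin{align*}
	\M_c=\{u\in\M\colon J(u)\leq c\},\qquad \vartheta(u)=\frac{J(u)}{\|T(u)\|^2}\quad\text{for }u\in\M.
\end{align*}
Our hypotheses are the following.

\begin{enumerate}[label=\textnormal{(H$_\arabic*$)},ref=\textnormal{H$_\arabic*$}]
	\item\label{H1}
	$\Omega\subseteq\R^N$, $N\geq2$, is a bounded domain of class $C^\infty$ and $2<p<2^*$.
	\item\label{H2}
	$f\colon\Omega\times\R\to\R$ is measurable in $x$ and of class $C^1$ in $t$, and $f(x,0)=0$. There are constants $C,t_0,t_1>0$, $\lambda\in(0,\lambda_1)$ and $\mu>2$ such that, for a.a.\,$x\in\Omega$,
	\begin{enumerate}[label=\textnormal{(\roman*)},ref=\textnormal{\roman*}]
		\item\label{H2i} $|\partial_tf(x,t)|\leq C(1+|t|^{p-2})$ for all $t\in\R$;
		\item\label{H2ii} $\partial_tf(x,t)t^2>f(x,t)t>0$ for all $t\neq0$;
		\item\label{H2iii} $f(x,t)t\leq\lambda t^2$ for $|t|\leq t_0$;
		\item\label{H2iv} $\mu F(x,t)\leq f(x,t)t$ for $|t|\geq t_1$.
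	\end{enumerate}
	\item\label{H3}
	$c>0$, and the Armijo parameter $\sigma\colon\M_c\to(0,\infty)$ satisfies
	\begin{align*}
		\inf_{\M_c}\sigma>0\quad\text{and}\quad\sup_{\M_c}\frac{\sigma}{\vartheta}<1.
	\end{align*}
\end{enumerate}

\begin{remark}
	By Proposition \ref{prop_sublevel} below, $\inf_{\M_c}\vartheta>0$ and $\vartheta\leq\frac12$. Hence \eqref{H3} holds for every sufficiently small constant $\sigma>0$. It also holds, for all levels $c$ at once, with the explicit choice $\sigma=\kappa\vartheta$, $0<\kappa<1$.
\end{remark}

To describe the line searches we introduce
\begin{align*}
	\chi(v)=\frac{1}{\tau(v^-)}-\frac{1}{\tau(v^+)}\quad\text{for }v\in\Ho,\qquad\text{where }\frac1{\tau(0)}:=0.
\end{align*}
The sign of $\chi(v)$ tells us which part of $v$ receives the larger factor under $P$. The numbers $1,\frac12,\frac14,\dots$ are called dyadic steps.

\begin{definition}\label{def_steps}
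	Let $u\in\M_c$ and $g=G(u)\neq0$. A step $s\in(0,1]$ is accepted at $u$ if it satisfies the Armijo condition
	\begin{align}\label{armijo}
		\Phi(u-sg)\leq J(u)-\sigma(u)s\|g\|^2.
	\end{align}
	An accepted step $s$ is admissible if at least one of the following holds:
	\begin{enumerate}[label=\textnormal{(\alph*)}]
		\item $s$ is the largest accepted step;
		\item $s$ minimizes $\Phi(u-sg)$ among the accepted steps;
		\item no dyadic step larger than $s$ is accepted, and $\chi(u-sg)\chi(u-g)\geq0$.
	\end{enumerate}
\end{definition}

Rules (a) and (b) may be used whenever the extremum is attained. Rule (c) is Armijo backtracking with a sign test, and Proposition \ref{prop_linesearch} finds such a step after finitely many trials. Our first result is the following.

\begin{theorem}\label{thm_convergence}
	Assume \eqref{H1}--\eqref{H3} and let $u_0\in\M_c\cap H^{4/3}(\Omega)$. Run \eqref{algorithm} with any admissible steps. Then an admissible step exists at every iterate which is not a solution of \eqref{problem}. Either a sign-changing solution is reached after finitely many steps, or the following hold:
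	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item $\sum_n\left(\|G(u_n)\|^2+\|u_{n+1}-u_n\|^2\right)<\infty$;
		\item the sequence $\{u_n\}$ is relatively compact in $\Ho$, and its limit points form a connected set of sign-changing solutions of \eqref{problem} with the same energy;
		\item the whole sequence converges if one limit point is an isolated solution, or if $J$ is real analytic on $\Ho$;
		\item if one limit point $u_*$ is nondegenerate, then $\|u_n-u_*\|\leq Cq^n$ for some $C>0$ and $q\in(0,1)$.
	\end{enumerate}
\end{theorem}

The level $c$ is arbitrary, so the result is global. By \eqref{truncation} below, one may take $u_0=P(v)$ for any sign-changing $v\in H^{4/3}(\Omega)\cap\Ho$. The energy is analytic, for example, if $f(x,t)=t^3$ and $N\leq3$. Our second result shows that the exponent $4/3$ cannot be lowered, whichever descent rule is used.

\begin{theorem}\label{thm_sharp}
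	Assume \eqref{H1} and let $f(x,t)=|t|^{p-2}t$. There exists $u\in\M$ with compact support in $\Omega$, of class $C^{1,\gamma}$ for all $\gamma<1/3$ and hence of class $H^r$ for all $r<4/3$, such that $G(u)\neq0$ and
	\begin{align*}
		\Phi\big(u-sG(u)\big)>J(u)\quad\text{for all }s>0.
	\end{align*}
\end{theorem}

Let us explain how \eqref{algorithm} differs from the algorithms treated before. The proofs in \cite{GT,LZ1,LZ2} start from a deformation lemma, which says that all small steps decrease the energy. By Theorem \ref{thm_sharp}, this lemma is false for $P$. Indeed, a step $v=u-sg$ moves the nodal set and transfers Dirichlet energy from one part of $u$ to the other. The step gains about $s\|g\|^2$, while the projection costs about
\begin{align*}
	(g,v^+-u^+)^2.
\end{align*}
This cost is $o(s)$ if $u\in H^{4/3}(\Omega)$, but it can exceed the gain for rougher functions. We therefore have to propagate regularity along the iteration. Bartsch-Weth \cite{BW} showed that $\M\cap H^2(\Omega)$ is a $C^1$ manifold, but $P$ creates a kink along the nodal set and does not preserve $H^2(\Omega)$. It does preserve $H^{4/3}(\Omega)$, by a theorem of Bourdaud-Meyer \cite{BM} and Oswald \cite{Oswald}. However, if $\alpha_n$ and $\beta_n$ are the two factors in the $n$-th projection, that projection may multiply the norm by $1+C|\alpha_n-1|+C|\beta_n-1|$. The Armijo condition bounds these increments only by $C\sqrt{s_n}$. So it does not prevent the iterates from becoming rough and stalling, with $\sum s_n<\infty$, away from all solutions.

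The main point of the paper is a sign argument which excludes this. We show that every step with $\chi(u-sg)=0$ is accepted. By the intermediate value theorem, the sign of $\chi$ at the largest accepted step then agrees with its sign at the full step $u-g=T(u)$. Since $T$ is compact, the latter sign is eventually constant along a stalling sequence. The rescalings therefore all act in the same direction, and $\sum(|\alpha_n-1|+|\beta_n-1|)$ is controlled by a telescoping sum. This argument uses the form of Definition \ref{def_steps}. We do not know whether the sign test can be dropped from rule (c), or whether one may take any accepted step which is at least half of the largest one, as is done in \cite{GT} for smooth cones.

Section \ref{sec_prelim} collects the facts on fractional Sobolev spaces and on the map $\tau$ that we need. Theorem \ref{thm_convergence} is proved in Section \ref{sec_convergence}, and Theorem \ref{thm_sharp} in Section \ref{sec_sharp}.

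\section{Preliminaries}\label{sec_prelim}

The norm of $L^r(\Omega)$ is denoted by $\|\cdot\|_r$, and $C$ stands for positive constants which may change from line to line. We use the following standard facts. Under \eqref{H1} and \eqref{H2}, the functional $J$ is of class $C^2$ on $\Ho$, the map $T$ is compact, and $T$ and $G$ are Lipschitz continuous on bounded sets. The maps $u\mapsto u^\pm$ are continuous on $\Ho$. With $I(z)=(G(z),z)$ we have
\begin{align*}
	J(v)=J(v^+)+J(v^-),\qquad I(v^\pm)=(G(v),v^\pm),\qquad I(v)=I(v^+)+I(v^-).
\end{align*}

Let $\{e_k\}$ be an orthonormal basis of $L^2(\Omega)$ consisting of Dirichlet eigenfunctions, with eigenvalues $\lambda_1\leq\lambda_2\leq\dots$, and write $\hat u_k=\int_\Omega ue_k\dx$. For $r\geq0$ let $X^r$ be the space of all $u\in L^2(\Omega)$ with
\begin{align*}
	\|u\|_{X^r}^2=\sum_k\lambda_k^r\hat u_k^2<\infty,
\end{align*}
and put $X=X^{4/3}$. Then $X^1=\Ho$, $X=H^{4/3}(\Omega)\cap\Ho$ with equivalent norms, and $X^{2/3}$ embeds continuously in $H^{2/3}(\Omega)$, see Fujiwara \cite{Fujiwara}. The Cauchy-Schwarz inequality gives
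\begin{align}\label{interpolation}
	\|u\|_{X^{2/3}}^2\leq\|u\|_2\|u\|_X.
\end{align}

The next result is due to Bourdaud-Meyer \cite{BM} and Oswald \cite{Oswald}.

\begin{theorem}[Truncation theorem]
	Let $0\leq r<3/2$. There is $C>0$ such that $\|\,|u|\,\|_{H^r(\R^N)}\leq C\|u\|_{H^r(\R^N)}$ for all real-valued $u\in H^r(\R^N)$.
\end{theorem}

Applying it to an extension of $u\in X$, we obtain $u^\pm\in X$ and
\begin{align}\label{truncation}
	\|u^\pm\|_X\leq C\|u\|_X.
\end{align}

We also need the following form of the {\L}ojasiewicz-Simon inequality, see Chill \cite{Chill}.

\begin{theorem}[{\L}ojasiewicz-Simon inequality]\label{thm_LS}
	Let $E$ be a real analytic functional on a Hilbert space, and let $u_*$ be a critical point at which $E''(u_*)$ is a Fredholm operator. There are $\theta\in(0,\frac12]$ and $L>0$ such that $|E(u)-E(u_*)|^{1-\theta}\leq L\|E'(u)\|$ for all $u$ near $u_*$.
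\end{theorem}

The next estimate is linear in the stronger norm, which will be important.

\begin{proposition}\label{prop_tame}
	Assume \eqref{H1} and \eqref{H2}. Then $\|T(u)\|_X\leq C(1+\|u\|^{p-2})\|u\|_X$ for all $u\in X$.
\end{proposition}

\begin{proof}
	The norm $\|T(u)\|_X$ is the supremum of $\int_\Omega f(x,u)\phi\dx$ over all finite linear combinations $\phi$ of the $e_k$ with $\|\phi\|_{X^{2/3}}\leq1$. Moreover, $|f(x,u)|\leq C(1+|u|^{p-2})|u|$. If $N=2$, then $\|f(\cdot,u)\|_2\leq C(1+\|u\|^{p-2})\|u\|$, which suffices. If $N\geq3$, H\"older's inequality gives
	\begin{align*}
		\int_\Omega|f(x,u)\phi|\dx\leq C\left\|1+|u|^{p-2}\right\|_{\frac N2}\|u\|_{\frac{6N}{3N-8}}\|\phi\|_{\frac{6N}{3N-4}}.
	\end{align*}
	Since $(p-2)N/2\leq2^*$, the Sobolev embeddings of $H^1$, $H^{4/3}$ and $H^{2/3}$ finish the proof.
\end{proof}

For $z\neq0$ and $R\geq1$ we put
\begin{align*}
	\Psi(z)=J(\tau(z)z),\qquad\mathcal{B}_R=\left\{z\in\Ho\colon\|z\|\leq R,\ \|z\|_p\geq R^{-1}\right\}.
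\end{align*}
Part (i) of the following proposition is classical, see Szulkin-Weth \cite{SW}.

\begin{proposition}\label{prop_fibre}
	Assume \eqref{H1} and \eqref{H2}.
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item For $z\neq0$, the function $t\mapsto J(tz)$ has exactly one critical point $\tau(z)$ in $(0,\infty)$, and this is its maximum point. The map $\tau$ is continuous, and there is $\rho>0$ such that $\|\tau(z)z\|$, $\|\tau(z)z\|_p$ and $\Psi(z)$ are at least $\rho$ for all $z\neq0$.
		\item The numbers $\tau(z)-1$ and $I(z)$ have the same sign. For every $R\geq1$ there is $C>0$ such that all $z\in\mathcal{B}_R$ satisfy
		\begin{align*}
			|\tau(z)-1|\leq C|I(z)|,\qquad C^{-1}I(z)^2\leq\Psi(z)-J(z)\leq CI(z)^2.
		\end{align*}
	\end{enumerate}
\end{proposition}

\begin{proof}
	Let $h(t,z)=t^{-1}\int_\Omega f(x,tz)z\dx$, so that $\frac{\mathrm{d}}{\mathrm{d}t}J(tz)=t(\|z\|^2-h(t,z))$. By \eqref{H2}\eqref{H2i}, the functions $h$ and $\partial_th$ are continuous on $(0,\infty)\times L^p(\Omega)$. By \eqref{H2}\eqref{H2ii}, $\partial_th(t,z)>0$ for $z\neq0$. From \eqref{H2}\eqref{H2ii} and \eqref{H2iv} we get $f(x,t)/t\to\infty$ as $|t|\to\infty$, so $h(t,z)\to\infty$ as $t\to\infty$ by monotone convergence. Finally, \eqref{H2}\eqref{H2i} and \eqref{H2iii} give
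	\begin{align}\label{growth}
		f(x,t)t\leq\lambda t^2+C|t|^p,
	\end{align}
	so $h(t,z)<\|z\|^2$ for small $t$. Thus $h(t,z)=\|z\|^2$ has a unique solution $t=\tau(z)$, which depends continuously on $z$ and maximizes $J(tz)$. For $y=\tau(z)z$, inequality \eqref{growth} yields $(1-\lambda/\lambda_1)\|y\|^2\leq C\|y\|_p^p\leq C\|y\|^p$. It also shows that $J$ has a positive infimum on a small sphere about $0$. This proves (i).

	For (ii) we use the identities
	\begin{align*}
		I(z)=h(\tau(z),z)-h(1,z),\qquad
		\Psi(z)-J(z)=\int_1^{\tau(z)}t\big(h(\tau(z),z)-h(t,z)\big)\,\mathrm{d}t.
	\end{align*}
	The first one gives the statement on signs. The set $\mathcal{B}_R$ is compact in $L^p(\Omega)$ and is covered by the increasing open sets $\{z\colon h(k,z)>R^2\}$, $k=1,2,\dots$. Hence $\tau$ is bounded above on $\mathcal{B}_R$, and $\tau\geq\rho/R$ there by (i). Let $K\subseteq(0,\infty)$ be a compact interval containing $1$ and $\tau(\mathcal{B}_R)$. On $K\times\mathcal{B}_R$ the function $\partial_th$ lies between two positive constants. So $|I(z)|$ is comparable to $|\tau(z)-1|$, and $\Psi(z)-J(z)$ is comparable to $|\tau(z)-1|^2$.
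\end{proof}

It follows that $\Phi(v)=\Psi(v^+)+\Psi(v^-)$ is continuous on the open set of sign-changing functions. Since $1/\tau(z)\leq\|z\|/\rho$, the function $\chi$ is continuous on all of $\Ho$.

\begin{proposition}\label{prop_sublevel}
	Assume \eqref{H1} and \eqref{H2}, and let $c>0$. The set $\M_c$ is closed, and there is $R\geq1$ such that $u,u^+,u^-\in\mathcal{B}_R$ and $R^{-1}\leq\vartheta(u)\leq\frac12$ for all $u\in\M_c$. Every sequence in $\M_c$ along which $G$ tends to $0$ has a subsequence converging to a sign-changing solution of \eqref{problem}.
\end{proposition}

\begin{proof}
	For $u\in\M_c$, hypothesis \eqref{H2}\eqref{H2iv} gives $c\geq J(u)-\frac1\mu I(u)\geq(\frac12-\frac1\mu)\|u\|^2-C$. Since $\tau(u^\pm)=1$, we have $\|u^\pm\|_p\geq\rho$ and $J(u)\geq2\rho$. In particular $\M_c$ is closed. From $(G(u),u)=0$ we get
	\begin{align}\label{pythagoras}
		\|T(u)\|^2=\|u\|^2+\|G(u)\|^2.
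	\end{align}
	The bounds for $\vartheta$ follow, because $T$ is bounded on $\M_c$ and $J(u)\leq\frac12\|u\|^2$. The last assertion follows from $u=G(u)+T(u)$ and the compactness of $T$.
\end{proof}

\section{Convergence of the algorithm}\label{sec_convergence}

We first study a single step. The following proposition shows that a step of any length up to $1$ is accepted if $P$ multiplies both parts by the same factor.

\begin{proposition}\label{prop_balanced}
	Assume \eqref{H1}--\eqref{H3}. Let $u\in\M_c$, $g=G(u)\neq0$, $s\in(0,1]$ and $v=u-sg$. Then $v\neq0$ and
	\begin{align}\label{balanced}
		\Psi(v)\leq J(u)-\vartheta(u)s\|g\|^2.
	\end{align}
	If $\chi(v)=0$, then $\Phi(v)=\Psi(v)$ and \eqref{armijo} holds with strict inequality.
\end{proposition}

\begin{proof}
	Put $\gamma=\|g\|^2/\|u\|^2$. Since $(g,u)=0$, we have
	\begin{align}\label{identities}
		\|v\|^2=(1+s^2\gamma)\|u\|^2,\qquad\int_\Omega f(x,u)v\dx=(u-g,v)=(1+s\gamma)\|u\|^2.
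	\end{align}
	Let $V=f(x,u)/u$ where $u\neq0$ and $V=0$ elsewhere. Then $V\geq0$ and $\int_\Omega Vu^2\dx=\|u\|^2$. For a.a.\,$x\in\Omega$ and all $y\in\R$ we have
	\begin{align}\label{tangent}
		F(x,y)\geq F(x,u)+\frac V2\left(y^2\mathbf{1}_{\{yu>0\}}-u^2\right).
	\end{align}
	Indeed, for $yu>0$ this is the tangent line inequality for the functions $r\mapsto F(x,\pm\sqrt r)$, which are convex by \eqref{H2}\eqref{H2ii}. Letting $y\to0$ gives $F(x,u)\leq\frac V2u^2$. Since $F\geq0$, this covers the case $yu\leq0$.

	Let $A=\{uv>0\}$. By \eqref{identities} and the Cauchy-Schwarz inequality,
	\begin{align*}
		(1+s\gamma)^2\|u\|^4\leq\left(\int_AVuv\dx\right)^2\leq\|u\|^2\int_AVv^2\dx.
	\end{align*}
	As $s\leq1$, this implies $\int_AVv^2\dx\geq(1+s\gamma)\|v\|^2$. Now we take $y=tv(x)$ with $t>0$ in \eqref{tangent} and integrate. We obtain
	\begin{align*}
		J(tv)\leq J(u)-\frac{t^2}{2}\left(\int_AVv^2\dx-\|v\|^2\right)
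		\leq J(u)-s\gamma\frac{t^2}{2}\|v\|^2\leq J(u)-s\gamma J(tv).
	\end{align*}
	Hence $\Psi(v)\leq J(u)/(1+s\gamma)\leq J(u)-J(u)s\gamma/(1+\gamma)$. By \eqref{pythagoras}, this is \eqref{balanced}.

	If $\chi(v)=0$, then $v$ changes sign, because $v\neq0$, and $\tau(v^+)=\tau(v^-)$. This common value maximizes $J(tv)=J(tv^+)+J(tv^-)$, so $\Phi(v)=\Psi(v)$. The last assertion follows from $\sigma(u)<\vartheta(u)$.
\end{proof}

For short steps we can estimate the cost of the projection.

\begin{proposition}\label{prop_expansion}
	Assume \eqref{H1} and \eqref{H2}, let $c>0$ and let $R$ be as in Proposition \ref{prop_sublevel}. There are $r_0,C>0$ with the following property. If $u\in\M_c$, $g=G(u)$, $s\in(0,1]$, $s\|g\|\leq r_0$ and $v=u-sg$, then $v,v^+,v^-\in\mathcal{B}_{2R}$ and
	\begin{gather}
		\left|J(v)-J(u)+s\|g\|^2\right|\leq Cs^2\|g\|^2,\label{e1}\\
		|I(v)|\leq Cs\|g\|,\qquad|I(v^\pm)|\leq\left|(g,v^+-u^+)\right|+Cs\|g\|,\label{e2}\\
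		C^{-1}\left(I(v^+)^2+I(v^-)^2\right)\leq\Phi(v)-J(v)\leq C\left(I(v^+)^2+I(v^-)^2\right),\label{e3}\\
		\Phi(v)\leq J(u)-s\|g\|^2+Cs^2\|g\|^2+C(g,v^+-u^+)^2.\label{e4}
	\end{gather}
\end{proposition}

\begin{proof}
	We have $\|v^\pm\|\leq\|v\|\leq R+r_0$ and $\|v^\pm-u^\pm\|_p\leq s\|g\|_p\leq Cr_0$. This gives the first assertion for small $r_0$. Estimate \eqref{e1} follows from the Lipschitz continuity of $G$ on bounded sets. Since $(g,u^\pm)=0$, we have
	\begin{align*}
		I(v)=(G(v)-g,v)-s\|g\|^2,\qquad I(v^+)=(G(v)-g,v^+)+(g,v^+-u^+).
	\end{align*}
	Together with $\|G(v)-g\|\leq Cs\|g\|$ and $I(v^-)=I(v)-I(v^+)$, this gives \eqref{e2}. Proposition \ref{prop_fibre}(ii) gives \eqref{e3}, and \eqref{e4} follows from \eqref{e1}--\eqref{e3}.
\end{proof}

The exponent $4/3$ enters in the next result.

\begin{proposition}\label{prop_small}
	Assume \eqref{H1} and \eqref{H2}. If $u\in\M\cap X$ and $g=G(u)\neq0$, then
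	\begin{align*}
		\Phi(u-sg)<J(u)-\frac s2\|g\|^2\quad\text{for all sufficiently small }s>0.
	\end{align*}
\end{proposition}

\begin{proof}
	By Proposition \ref{prop_tame}, $g\in X$. Let $s\in(0,1]$ and $d=(u-sg)^+-u^+$. Then $\|d\|_2\leq s\|g\|_2$, and $\|d\|_X\leq C$ by \eqref{truncation}. So \eqref{interpolation} gives $\|d\|_{X^{2/3}}\leq C\sqrt s$. For every $m\geq1$ we obtain
	\begin{align*}
		|(g,d)|=\bigg|\sum_k\lambda_k\hat g_k\hat d_k\bigg|
		\leq\lambda_m\|g\|_2^2\,s+C\sqrt s\,\bigg(\sum_{k>m}\lambda_k^{4/3}\hat g_k^2\bigg)^{1/2},
	\end{align*}
	with $C$ independent of $s$ and $m$. We divide by $\sqrt s$, let $s\to0$ and then $m\to\infty$. This shows $(g,d)^2=o(s)$, and \eqref{e4} gives the assertion.
\end{proof}

We can now show that the algorithm is well defined.

\begin{proposition}\label{prop_linesearch}
	Assume \eqref{H1}--\eqref{H3}. Let $u\in\M_c\cap X$ and $g=G(u)\neq0$.
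	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item In Definition \ref{def_steps}, \textnormal{(a)} implies \textnormal{(c)}. An accepted step satisfying \textnormal{(c)} can be found with finitely many trials.
		\item If $s$ is admissible, then $P(u-sg)\in\M_c\cap X$ and
		\begin{align}\label{dyadic}
			J(u)-\Phi(u-sg)\geq\sigma(u)s'\|g\|^2\quad\text{for every accepted dyadic step }s'.
		\end{align}
	\end{enumerate}
\end{proposition}

\begin{proof}
	(i) The function $\omega(s)=\chi(u-sg)\chi(u-g)$ is continuous. If $\omega(s)<0$, then $\chi(u-s'g)=0$ for some $s'\in(s,1)$, and $s'$ is accepted by Proposition \ref{prop_balanced}. So (a) implies (c).

	By Proposition \ref{prop_small} and $\sigma\leq\frac12$, there is a largest accepted dyadic step $\ell$, and backtracking finds it. If $\omega(\ell)\geq0$, we take $s=\ell$. Otherwise $\omega(\ell)<0<\omega(1)$. We then bisect $[\ell,1]$ repeatedly, keeping $\omega<0$ at the left endpoint and $\omega\geq0$ at the right endpoint. The right endpoints converge to a point $s_*\geq\ell$ with $\chi(u-s_*g)=0$. By Proposition \ref{prop_balanced} and the continuity of $\Phi$, all steps in $(0,1]$ near $s_*$ are accepted. So after finitely many bisections the right endpoint is accepted, and it satisfies (c).

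	(ii) The first assertion follows from \eqref{armijo}, \eqref{truncation} and Proposition \ref{prop_tame}. Under (c) we have $s'\leq s$, and under (b) we have $\Phi(u-sg)\leq\Phi(u-s'g)$. In both cases \eqref{dyadic} follows from \eqref{armijo}.
\end{proof}

In the rest of this section, $\{u_n\}$ is an infinite sequence generated by \eqref{algorithm} from $u_0\in\M_c\cap X$ with admissible steps $s_n$. We write
\begin{align*}
	g_n=G(u_n)\neq0,\qquad w_n=T(u_n)=u_n-g_n,\qquad v_n=u_n-s_ng_n,
\end{align*}
as well as $\alpha_n=\tau(v_n^+)$, $\beta_n=\tau(v_n^-)$ and $d_n=J(u_n)-J(u_{n+1})>0$. Then
\begin{align}\label{increment}
	u_{n+1}-u_n=-s_ng_n+(\alpha_n-1)v_n^++(\beta_n-1)v_n^-.
\end{align}
Since $J>0$ on $\M$, we have $\sum d_n<\infty$. The next proposition is the core of the proof.

\begin{proposition}\label{prop_nostall}
	Assume \eqref{H1}--\eqref{H3}. Then $\liminf_{n\to\infty}\|g_n\|=0$.
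\end{proposition}

\begin{proof}
	Suppose that $\delta=\inf_n\|g_n\|>0$. Then \eqref{armijo} and \eqref{H3} give $\sum s_n<\infty$. Moreover, \eqref{dyadic} and $d_n\to0$ show that
	\begin{align}\label{rejected}
		\text{each dyadic step is accepted at }u_n\text{ for only finitely many }n.
	\end{align}
	Below, $n$ is so large that Proposition \ref{prop_expansion} applies to $u_n$ and $s_n$. Constants do not depend on $n$.

	{\bf Step I:} $\alpha_n\to1$, $\beta_n\to1$ and $\|u_{n+1}-u_n\|\to0$.

	From $\Phi(v_n)\leq J(u_n)$, \eqref{e1} and \eqref{e3} we get $I(v_n^\pm)^2\leq Cs_n$. The assertion follows from Proposition \ref{prop_fibre}(ii) and \eqref{increment}.

	{\bf Step II:} For large $n$, the numbers $\chi(w_n)$ are nonzero and have the same sign.

	The set $\{w_n\}$ is relatively compact, and $\|w_{n+1}-w_n\|\to0$ by Step I. Since $\chi$ is uniformly continuous on compact sets, $\chi(w_{n+1})-\chi(w_n)\to0$. It is therefore enough to show that $\liminf|\chi(w_n)|>0$.

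	If this fails, a subsequence of $\{w_n\}$ converges to some $w$ with $\chi(w)=0$. By \eqref{pythagoras}, $w\neq0$. Hence $w$ changes sign and $\Phi(w)=\Psi(w)$. By continuity and \eqref{balanced} with $s=1$, we have along this subsequence
	\begin{align*}
		\Phi(w_n)=\Psi(w_n)+o(1)\leq J(u_n)-\vartheta(u_n)\|g_n\|^2+o(1).
	\end{align*}
	By \eqref{H3}, the numbers $(\vartheta(u_n)-\sigma(u_n))\|g_n\|^2$ have a positive lower bound. So the step $1$ is accepted infinitely often, contrary to \eqref{rejected}.

	From now on we assume that $\chi(w_n)>0$ for large $n$. In the other case, the roles of the positive and negative parts are exchanged in Step III.

	{\bf Step III:} $\sum_n\left(|\alpha_n-1|+|\beta_n-1|\right)<\infty$.

	We first prove the one-sided bounds
	\begin{align}\label{onesided}
		\alpha_n\geq1-Cs_n,\qquad\beta_n\leq1+Cs_n.
	\end{align}

	{\it Case 1:} $\alpha_n\geq\beta_n$. If $\beta_n\leq1\leq\alpha_n$, there is nothing to prove. Otherwise $\alpha_n-1$ and $\beta_n-1$ have the same sign, and so do $I(v_n^+)$ and $I(v_n^-)$. Then $|I(v_n^\pm)|\leq|I(v_n)|\leq Cs_n$ by \eqref{e2}, and Proposition \ref{prop_fibre}(ii) gives \eqref{onesided}.

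	{\it Case 2:} $\alpha_n<\beta_n$. Then $\chi(v_n)<0<\chi(w_n)$, so rules (a) and (c) fail and $s_n$ satisfies (b). There is $s_n'\in(s_n,1)$ such that $v_n'=u_n-s_n'g_n$ has $\chi(v_n')=0$. By Proposition \ref{prop_balanced}, $s_n'$ is accepted, and therefore
	\begin{align*}
		J(u_n)-Cs_n\leq J(v_n)\leq\Phi(v_n)\leq\Phi(v_n')=\Psi(v_n')\leq J(u_n)-\vartheta(u_n)s_n'\delta^2.
	\end{align*}
	Thus $s_n<s_n'\leq Cs_n$, and for large $n$ Proposition \ref{prop_expansion} also applies to $s_n'$. With Proposition \ref{prop_fibre}(ii), \eqref{e1} and \eqref{e2} we find
	\begin{align*}
		\Phi(v_n)\leq\Psi(v_n')\leq J(v_n')+CI(v_n')^2\leq J(u_n)-s_n'\|g_n\|^2+Cs_n^2\leq J(v_n)+Cs_n^2.
	\end{align*}
	Now \eqref{e3} gives $|I(v_n^\pm)|\leq Cs_n$, and \eqref{onesided} follows again.

	Next, $u_{n+1}^+=\alpha_nv_n^+$ and $\|v_n^+-u_n^+\|_p\leq Cs_n$. The norms $\|u_n^+\|_p$ lie between two positive constants, so
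	\begin{align*}
		\log\alpha_n=\log\|u_{n+1}^+\|_p-\log\|u_n^+\|_p+O(s_n),
	\end{align*}
	and the partial sums of $\sum\log\alpha_n$ are bounded. By \eqref{onesided}, the negative terms of this series are summable. Hence it converges absolutely. In the same way, $\sum\log\beta_n$ has bounded partial sums and summable positive terms, so it converges absolutely. Since $\alpha_n,\beta_n\to1$, Step III is proved.

	{\bf Step IV:} The sequence $\{u_n\}$ converges in $X$, and this leads to a contradiction.

	Let $\eps_n=s_n+|\alpha_n-1|+|\beta_n-1|$, so that $\sum\eps_n<\infty$. The sequence $\{u_n\}$ is bounded in $\Ho$. Hence \eqref{increment}, \eqref{truncation} and Proposition \ref{prop_tame} yield
	\begin{align*}
		\|u_{n+1}-u_n\|_X\leq C\eps_n\|u_n\|_X.
	\end{align*}
	Since $\prod(1+C\eps_n)<\infty$, the sequence is bounded in $X$, and then it is a Cauchy sequence in $X$. Its limit $u$ lies in $\M_c\cap X$ and satisfies $\|G(u)\|\geq\delta$. By Proposition \ref{prop_small} there is a dyadic step $s$ with
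	\begin{align*}
		\Phi\big(u-sG(u)\big)<J(u)-\frac s2\|G(u)\|^2.
	\end{align*}
	By continuity, this inequality also holds at $u_n$ for all large $n$. Since $\sigma\leq\frac12$, this contradicts \eqref{rejected}.
\end{proof}

Once the gradient is small, the estimates no longer involve the norm of $X$.

\begin{proposition}\label{prop_local}
	Assume \eqref{H1}--\eqref{H3}. There are $\delta_0,C_0>0$ such that $\|g_n\|\leq\delta_0$ implies
	\begin{align}\label{local}
		\|g_n\|^2\leq C_0d_n\quad\text{and}\quad\|u_{n+1}-u_n\|+\|g_{n+1}\|\leq C_0\|g_n\|.
	\end{align}
\end{proposition}

\begin{proof}
	Let $C$ be the constant in \eqref{e4}, and fix a dyadic step $s$ with $Cs\leq\frac14$. There is $\delta_0\in(0,r_0]$ such that
	\begin{align}\label{near}
		C\left\|(u-sG(u))^+-u^+\right\|^2\leq\frac s4\quad\text{for all }u\in\M_c\text{ with }\|G(u)\|\leq\delta_0.
	\end{align}
	Otherwise \eqref{near} would fail along a sequence on which $G$ tends to $0$. By Proposition \ref{prop_sublevel}, a subsequence converges. Along it the left-hand side tends to $0$ by the continuity of $u\mapsto u^+$, which is a contradiction.

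	Let $\|g_n\|\leq\delta_0$. By \eqref{e4} and \eqref{near}, $\Phi(u_n-sg_n)\leq J(u_n)-\frac s2\|g_n\|^2$. So $s$ is accepted at $u_n$, and \eqref{dyadic} gives the first estimate. By \eqref{e2} and Proposition \ref{prop_fibre}(ii), $|\alpha_n-1|+|\beta_n-1|\leq C\|g_n\|$. The second estimate now follows from \eqref{increment} and the Lipschitz continuity of $G$ on $\M_c$.
\end{proof}

\begin{proposition}\label{prop_limit}
	Assume \eqref{H1}--\eqref{H3}. Then $\{u_n\}$ has the properties \textnormal{(i)--(iv)} of Theorem \ref{thm_convergence}.
\end{proposition}

\begin{proof}
	By Proposition \ref{prop_nostall} and $d_n\to0$, there is $n_0$ such that $\|g_{n_0}\|\leq\delta_0$ and $C_0^3d_n\leq\delta_0^2$ for all $n\geq n_0$. If $n\geq n_0$ and $\|g_n\|\leq\delta_0$, then \eqref{local} gives $\|g_{n+1}\|^2\leq C_0^3d_n\leq\delta_0^2$. So \eqref{local} holds for all $n\geq n_0$, and (i) follows.

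	By Proposition \ref{prop_sublevel}, the sequence is relatively compact and its limit points are sign-changing solutions. They all have the energy $\lim J(u_n)$. The limit points of a relatively compact sequence with $\|u_{n+1}-u_n\|\to0$ form a connected set. This proves (ii), and also (iii) in the case of an isolated limit point.

	For the remaining assertions we use the standard {\L}ojasiewicz argument for descent methods, as in Absil-Mahony-Andrews \cite{AMA}. Let $u_*$ be a limit point, and suppose that $J$ is analytic or that $u_*$ is nondegenerate. Then there are $r,L>0$ and $\theta\in(0,\frac12]$ such that
	\begin{align*}
		|J(u)-J(u_*)|^{1-\theta}\leq L\|G(u)\|\quad\text{whenever }\|u-u_*\|<r.
	\end{align*}
	In the first case this is Theorem \ref{thm_LS}, because $G'(u_*)$ is a compact perturbation of the identity. In the second case it holds with $\theta=\frac12$ by Taylor's formula. The numbers $E_n=J(u_n)-J(u_*)$ are positive and decrease to $0$. If $n\geq n_0$ and $\|u_n-u_*\|<r$, then concavity and \eqref{local} give
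	\begin{align*}
		E_n^\theta-E_{n+1}^\theta\geq\theta E_n^{\theta-1}d_n\geq\frac{\theta}{LC_0}\|g_n\|\geq\frac1{C'}\|u_{n+1}-u_n\|,\qquad C'=\frac{LC_0^2}{\theta}.
	\end{align*}
	Choose $n_1\geq n_0$ with $\|u_{n_1}-u_*\|+C'E_{n_1}^\theta<r$. By induction, $\|u_n-u_*\|<r$ for all $n\geq n_1$. Summing the last estimate, we see that $u_n\to u_*$ and $\|u_n-u_*\|\leq C'E_n^\theta$ for $n\geq n_1$. If $\theta=\frac12$, then also $E_n\leq L^2C_0(E_n-E_{n+1})$, so $E_n$ decays geometrically. This proves (iii) and (iv).
\end{proof}

Propositions \ref{prop_linesearch} and \ref{prop_limit} together prove Theorem \ref{thm_convergence}.

\section{Optimality of the regularity assumption}\label{sec_sharp}

In this section $f(x,t)=|t|^{p-2}t$. With $c_p=\frac12-\frac1p$ and $m=\frac{2p}{p-2}>2$ we have
\begin{align}\label{power}
	\Psi(z)=c_p\left(\frac{\|z\|}{\|z\|_p}\right)^m\quad\text{for }z\neq0,\qquad J(u)=c_p\|u\|_p^p\quad\text{for }u\in\M.
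\end{align}
We shall store at least half of the Dirichlet energy of $u^-$ in oscillations of very small amplitude, placed where $T(u)>0$. A gradient step then transfers this energy to the positive part. We begin with the oscillations.

\begin{proposition}\label{prop_layer}
	Assume \eqref{H1}. Let $B\subseteq\Omega$ be an open ball and $D>0$. For every sufficiently small $\eps>0$ there is a function $z$ with compact support in $B$, of class $C^{1,\gamma}$ for all $\gamma<1/3$, such that $0\leq z\leq\eps$, $\|z\|^2=D+\|z\|_p^p$ and
	\begin{align}\label{layer}
		\int_{\{z<\eta\}}|\nabla z|^2\dx\geq\frac D2\min\left\{1,\sqrt{\eta/\eps}\right\}\quad\text{for all }\eta>0.
	\end{align}
\end{proposition}

\begin{proof}
	Fix $0\leq\zeta\in C_c^\infty((0,1)^N)$ with $\int|\nabla\zeta|^2\dx=1$. For small $d\in(0,1)$ there are disjoint open cubes $Q_k$, $k\geq1$, of side $dk^{-2}$, all contained in one compact subset of $B$. Put $A_k=(2^{-k}D/|Q_k|)^{1/2}$. Let $M_k$ be the least positive integer for which $\ell_k=dk^{-2}/M_k$ satisfies $A_k\ell_k\|\zeta\|_\infty\leq4^{-k}\eps$. We divide $Q_k$ into $M_k^N$ cubes of the form $x_0+(0,\ell_k)^N$. On each of them we set
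	\begin{align*}
		y_k(x)=A_k\ell_k\,\zeta\left(\frac{x-x_0}{\ell_k}\right),
	\end{align*}
	and we set $y_k=0$ elsewhere. Then $0\leq y_k\leq4^{-k}\eps$ and $\|y_k\|^2=2^{-k}D$. With constants independent of $k$, we have $A_k\leq Ck^N2^{-k/2}$ and $\ell_k^{-1}\leq Ck^N2^{3k/2}$. For $0<\gamma<1/3$ it follows that
	\begin{align*}
		\|y_k\|_{C^{1,\gamma}}\leq CA_k\ell_k^{-\gamma}\leq Ck^{2N}2^{-(1-3\gamma)k/2}.
	\end{align*}
	So $y=\sum y_k$ is of class $C^{1,\gamma}$, and $\|y\|^2=D$. For small $\eps$, the intermediate value theorem gives $t\in[1,2]$ with $t^2D=D+t^p\|y\|_p^p$. We put $z=ty$.

	It remains to check \eqref{layer}. Let $k\geq1$ be the least integer with $2\cdot4^{-k}\eps<\eta$. Then $z<\eta$ on $Q_j$ for all $j\geq k$, so the integral in \eqref{layer} is at least $2^{1-k}D$. If $k=1$, we are done. If $k>1$, then $2^{1-k}\geq\sqrt{\eta/(2\eps)}$ by the minimality of $k$.
\end{proof}

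To exclude long steps, we need a smooth profile $\bar u$ for which $T(\bar u)$ is positive only on a small set.

\begin{proposition}\label{prop_profile}
	Assume \eqref{H1}. There exist $\bar u\in C_c^\infty(\Omega)$, an open ball $B$ with $\overline B\subseteq\Omega$ and $\delta\in(0,\frac12)$ such that $\bar w=T(\bar u)$, $a=\|\bar u^+\|_p$ and $b=\|\bar u^-\|_p$ satisfy the following:
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item $0<10a<b$, $\|\bar u^+\|^2<a^p$, $\|\bar u^-\|^2<\frac12b^p$, and $\bar w<\bar u$ on $\operatorname{supp}\bar u^-$;
		\item $\bar u=0$ and $\bar w>0$ on $\overline B$, and $\|\bar w^+\|_p<\delta a$;
		\item $\Psi(z)>2c_pb^p$ for every nonzero $z\in\Ho$ which vanishes a.e.\,outside $E=\{\bar w\geq-3\delta\|\bar u\|_\infty\}$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	{\bf Step I:} There is $u_*\in C_c^\infty(\Omega)$ which satisfies (i) and $T(u_*)<0$ a.e.

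	Fix $0\leq\xi\in C_c^\infty(\R^N)$ such that $\{\xi>0\}$ is the open unit ball. Fix a ball $B_-$ with closure in $\Omega$, and let $\xi_-$ be the translate and dilate of $\xi$ which is positive exactly on $B_-$. For small $r>0$ choose $x_r\in\Omega$ at distance $2r$ from $\partial\Omega$. Put $B_+=B_r(x_r)$ and $\xi_+(x)=\xi((x-x_r)/r)$. The closures of $B_+$ and $B_-$ are disjoint.

	The functions $W_\pm=T(\xi_\pm)\in C^2(\overline\Omega)$ are positive in $\Omega$. By Hopf's lemma we can define $\nu>0$ through
	\begin{align*}
		\nu^{p-1}=\inf_\Omega\frac{W_-}{W_+}.
	\end{align*}
	Comparison with the Dirichlet problem in $B_+$ and scaling give $W_+(x_r)\geq r^2/C$, while $W_-(x_r)\leq Cr$. Hence $\nu^{p-1}\leq C/r$ and
	\begin{align*}
		\|\nu\xi_+\|_p^p\leq Cr^{N-\frac p{p-1}}\to0\quad\text{as }r\to0,
	\end{align*}
	because $\frac p{p-1}<2\leq N$. We fix $r$ with $10\|\nu\xi_+\|_p<\|\xi_-\|_p$.

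	The function $W=\nu^{p-1}W_+-W_-$ is nonpositive. On the connected set $\Omega\setminus\overline{B_+}$ it is subharmonic and not constant, so it is negative there. In $B_+$ we have $\Delta W<0$, whereas $\Delta W=0$ a.e.\,on $\{W=0\}$. Thus $W<0$ a.e.\,in $\Omega$. Put $u_*=\Lambda(\nu\xi_+-\xi_-)$, so that $w_*=T(u_*)=\Lambda^{p-1}W$. Since $p>2$, the function $u_*$ satisfies (i) for a sufficiently large $\Lambda$, which we fix.

	{\bf Step II:} We obtain $\bar u$ by a small perturbation of $u_*$.

	Let $b=\|u_*^-\|_p$ and fix $q\in(p,2^*)$. By H\"older's and Sobolev's inequalities, $\|z\|_p\leq C|\{z\neq0\}|^{\frac1p-\frac1q}\|z\|$. So by \eqref{power} there is $\eta>0$ such that $\Psi(z)>2c_pb^p$ whenever $0<|\{z\neq0\}|\leq\eta$. Since $w_*<0$ a.e., we can fix $\delta\in(0,\frac12)$ with
	\begin{align}\label{smallset}
		\left|\{w_*\geq-7\delta\|u_*\|_\infty\}\right|\leq\eta.
	\end{align}
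	Let $u'=\Lambda(\nu'\xi_+-\xi_-)$ with $\nu'>\nu$ close to $\nu$. Then $T(u')<0$ on $\overline{B_-}$. By the definition of $\nu$, there is $x_0\in\Omega\setminus\overline{B_-}$ with $T(u')(x_0)>0$. Points have zero capacity because $N\geq2$. Hence there are smooth functions $0\leq\phi_j\leq1$ which vanish near $x_0$, equal $1$ outside $B_{1/j}(x_0)$ and satisfy $\|\nabla\phi_j\|_2\to0$. Then $\phi_ju'\to u'$ in $\Ho$ and in all Lebesgue spaces with finite exponent. By elliptic regularity, $T(\phi_ju')\to T(u')$ uniformly.

	We put $\bar u=\phi_ju'$, choosing first $\nu'$ close to $\nu$ and then $j$ large. Then $\bar u^-=u_*^-$, the strict inequalities in (i) persist, $\bar w(x_0)>0$, and
	\begin{align*}
		\|\bar w^+\|_p<\delta a,\qquad\|\bar u\|_\infty\leq2\|u_*\|_\infty,\qquad\|\bar w-w_*\|_\infty\leq\delta\|u_*\|_\infty.
	\end{align*}
	So (ii) holds for a small ball $B$ about $x_0$. The set $E$ is contained in the set in \eqref{smallset}, which gives (iii).
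\end{proof}

We now combine the two constructions. Choose disjoint open balls $B',B''\subseteq B$. Let $z_1$ be given by Proposition \ref{prop_layer} for $B'$ and the number $a^p-\|\bar u^+\|^2$. Let $z_2$ be given by the same proposition, with the same $\eps$, for $B''$ and $D=b^p-\|\bar u^-\|^2>\frac12b^p$. We define
\begin{align*}
	u=\bar u+z_1-z_2.
\end{align*}
This function has compact support and is of class $C^{1,\gamma}$ for all $\gamma<1/3$.

\begin{proposition}\label{prop_breakdown}
	Assume \eqref{H1}. If $\eps>0$ is sufficiently small, then $u\in\M$, $G(u)\neq0$ and $\Phi(u-sG(u))>J(u)$ for all $s>0$.
\end{proposition}

\begin{proof}
	The functions $\bar u$, $z_1$ and $z_2$ have disjoint supports. So $u^+=\bar u^++z_1$, $u^-=\bar u^--z_2$ and $\|u^\pm\|^2=\|u^\pm\|_p^p$, that is, $u\in\M$. Let $w=T(u)$ and $g=u-w$. As $\eps\to0$, we have $u\to\bar u$ and $w\to\bar w$ uniformly. By Proposition \ref{prop_profile} and \eqref{power}, there is $c_1>0$ such that, for all small $\eps$,
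	\begin{gather*}
		J(u)<c:=2c_pb^p,\qquad w\geq c_1\text{ on }B,\qquad w<u\text{ on }\operatorname{supp}\bar u^-,\\
		\|u^+\|_p\leq2a,\qquad\|w^+\|_p\leq\delta a,\qquad\{w>-2\delta\|u\|_\infty\}\subseteq E.
	\end{gather*}
	In particular $g\neq0$, since $u\leq0<w$ on $B''$. As $u\in\M_c$, the norms $\|u\|$, $\|w\|$ and $\|g\|$ are bounded. In what follows, constants are independent of $\eps$ and $s$, and $v=u-sg=(1-s)u+sw$.

	{\bf Case 1:} $0<s\leq s_0$, where $s_0\in(0,\frac12)$ will be chosen independently of $\eps$.

	Let $\bar v=(1-s)\bar u+sw$. Since $-\Delta w=|u|^{p-2}u$, we have $\|\bar v-\bar u\|_\infty+\|\Delta\bar v-\Delta\bar u\|_\infty\leq Cs$. Therefore
	\begin{align*}
		\|\bar v^+\|^2=-\int_\Omega\bar v^+\Delta\bar v\dx\geq-\int_\Omega\bar u^+\Delta\bar u\dx-Cs=\|\bar u^+\|^2-Cs.
	\end{align*}
	We have $\bar v=v$ outside $B$ and $\bar v=sw$ in $B$, so
	\begin{align*}
		\int_{\Omega\setminus B}|\nabla v^+|^2\dx\geq\|\bar u^+\|^2-Cs.
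	\end{align*}
	On the set $S=\{x\in B\colon z_2(x)<c_1s\}$, which contains $B'$, we have $v>0$. Using $|\nabla v|^2\geq|\nabla u|^2-2s|\nabla u||\nabla g|$ and \eqref{layer}, we get
	\begin{align*}
		\int_S|\nabla v^+|^2\dx\geq\|z_1\|^2+\frac D2\min\left\{1,\sqrt{c_1s/\eps}\right\}-Cs.
	\end{align*}
	We add these two estimates and use $\|v^+\|_p^p\leq\|u^+\|_p^p+Cs=\|u^+\|^2+Cs$. This gives
	\begin{align*}
		I(v^+)\geq\frac D2\min\left\{1,\sqrt{c_1s/\eps}\right\}-Cs.
	\end{align*}
	If $s\|g\|\leq r_0$, then \eqref{e1} and \eqref{e3} yield, for some $C_1>0$,
	\begin{align*}
		\Phi(v)-J(u)\geq C^{-1}I(v^+)^2-Cs\geq C_1^{-1}\min\{1,s/\eps\}-C_1s.
	\end{align*}
	We fix $s_0<\min\{\frac12,C_1^{-2}\}$ such that $s_0\|g\|\leq r_0$ for all small $\eps$. If $\eps<C_1^{-2}$, the right-hand side is positive for all $s\in(0,s_0]$.

	{\bf Case 2:} $s_0\leq s\leq1-\delta$.

	Let $\eps<c_1s_0$, so that $v>0$ on $B$. Since $(u,z_2)=-\|z_2\|^2$ and $(w,z_2)=-\|z_2\|_p^p$, we have
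	\begin{align*}
		\|v^+\|\|z_2\|\geq-(v^+,z_2)=-(v,z_2)\geq(1-s)\|z_2\|^2.
	\end{align*}
	Hence $\|v^+\|\geq(1-s)\sqrt D\geq(1-s)b^{p/2}/\sqrt2$. On the other hand,
	\begin{align*}
		\|v^+\|_p\leq(1-s)\|u^+\|_p+\|w^+\|_p\leq3(1-s)a.
	\end{align*}
	By \eqref{power}, $b>10a$ and $m>2$, we conclude that
	\begin{align*}
		\Phi(v)\geq\Psi(v^+)\geq c_p\left(\frac{b^{p/2}}{3\sqrt2\,a}\right)^m=c_pb^p\left(\frac{b}{3\sqrt2\,a}\right)^m>2c_pb^p>J(u).
	\end{align*}

	{\bf Case 3:} $s\geq1-\delta$.

	We claim that $\{v>0\}\subseteq E$. If $s\leq1$ and $v(x)>0$, then $w(x)>-\frac{1-s}su(x)\geq-2\delta\|u\|_\infty$, so $x\in E$. Let $s>1$ and $x\notin E$. Then $w(x)\leq0$, so $x\notin B$. Hence either $u(x)\geq0$ or $x\in\operatorname{supp}\bar u^-$. In both cases $w(x)\leq u(x)$, and
	\begin{align*}
		v(x)=w(x)+(s-1)\big(w(x)-u(x)\big)\leq0.
	\end{align*}
	This proves the claim. If $v$ does not change sign, then $\Phi(v)=+\infty$. Otherwise Proposition \ref{prop_profile}(iii) gives $\Phi(v)\geq\Psi(v^+)>2c_pb^p>J(u)$.
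\end{proof}

The function $u$ of Proposition \ref{prop_breakdown} has all the properties stated in Theorem \ref{thm_sharp}.

\end{document}
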